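\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\TT}{\mathcal{T}}

\title{Spontaneous stripes of itinerant fermions\\ on dilute frustrated Ising lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study spinless fermions that hop on the fully frustrated square Ising lattice and switch off the spins they cover. Stripes were predicted for this model in a mean-field approximation. We prove that the quantum model has long-range stripe order at every density $0<n_e<1/4$, when the temperature is low compared with the hopping and the exchange coupling exceeds a temperature-dependent threshold. Eight phases coexist. In each of them the charge collects on every second line and is uniform along it, and the direction of the lines is not fixed by the coupling layout. We also obtain the strong-coupling equation of state in closed form. The effective mass, found to be small at low density in mean-field theory, grows in this regime as $1/(2\pi n_e)$.
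\end{abstract}

\section{Introduction}

Holes doped into an antiferromagnet can gather along parallel lines, as neutron scattering has shown in the cuprates \cite{Tranquada}. If the charge remains fluid along the lines, the result is an electronic smectic \cite{KFE}, which breaks the rotations and the translations in one direction only. It is difficult to show that a given Hamiltonian has such a phase, because the carriers are gapless and the competing states are close in energy. In this paper we address the question for the model of Fortin and Lample \cite{FL}, where fermions act as mobile vacancies in a fully frustrated Ising magnet. These authors solved mean-field equations for a density that alternates between rows, and simulated a classical analogue. They found stripes along the lines of couplings of equal sign, and a small effective mass at low density. We know of no treatment of the quantum model beyond that approximation.

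Rigorous stripe phases are known for Falicov--Kimball models at strong coupling and commensurate filling \cite{Kennedy,DJ}, where the electrons have a gap. Quantum Pirogov--Sinai theory \cite{BKU,DFFR} likewise expands around gapped states. Columnar order has been proved with reflection positivity for quantum dimers with an explicit attraction \cite{GL} and for classical hard squares \cite{HP}. The closest physical mechanism is that of Jaubert \emph{et al} \cite{Jaubert}, who studied electrons confined to the loops of an ice-like spin background and found that the kinetic energy generally favours short loops. The closest method is that of Ioffe, Velenik and Zahradn\'ik \cite{IVZ} for classical rods. We borrow their idea of replacing one-dimensional partition functions by their limits and including the errors in the contours.

Here frustration confines the fermions to straight chains of broken bonds, and the kinetic energy makes every chain end costly. We deduce that, for any density $0<n_e<1/4$, the model has eight stripe phases at temperatures $T$ below a multiple of the hopping $t$, provided the exchange $J$ exceeds a finite threshold depending on $T$. No decoupling is made, and the fermion signs are kept. To our knowledge, this is the first proof of stripe order over a continuum of densities for lattice fermions with the full symmetry of the square lattice. Two conclusions of \cite{FL} are modified: the coupling layout has no influence on the charge order, and the dilute fermions are heavy at strong coupling.

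In section \ref{s:model} we introduce the Hamiltonian, solve a single chain, and derive an energy bound valid at all temperatures. Section \ref{s:coupling} treats the coupling of the chains to the defects present at finite $J$, and leads to a contour representation. The stripe phases are constructed in section \ref{s:stripes}, and the main result is stated in full in subsection \ref{s:result}. The effective mass is computed in section \ref{s:mass}, and section \ref{s:conc} discusses the limits of the analysis.

\section{Model Hamiltonian and frustration constraints}\label{s:model}

Each site $r=(x,y)$ of a torus of size $N=L\times L$, with $L$ a multiple of 4, carries a spin $\sigma_r=\pm1$ and a fermion mode with occupation $n_r=c^\dagger_rc_r$. Vertical bonds have the sign $\epsilon_b=1$. The bond from $(x,y)$ to $(x+1,y)$ has the sign $(-1)^y$ in the piled up dominoes model (PUD), and $(-1)^{x+y}$ in the zig-zag dominoes model (ZZD) \cite{Andre}. For $b=rr'$ we set $s_b=\epsilon_b\sigma_r\sigma_{r'}$, and call the bond \emph{broken} if $s_b=-1$. Up to the constant $JN$, the grand canonical Hamiltonian of \cite{FL} is
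\begin{equation}\label{H}
H=J\sum_ph_p-t\sum_bK_b-\mu\sum_rn_r,\qquad
h_p=1-\frac12\sum_{b=rr'\subset p}s_b(1-n_r)(1-n_{r'}),
\end{equation}
where $p$ runs over the plaquettes and $K_b=c^\dagger_rc_{r'}+c^\dagger_{r'}c_r$. As in \cite{FL}, a spin covered by a fermion is inactive but remains a conserved variable. We take $t=k_B=1$, $\beta=1/T$, and $Z=\Tr e^{-\beta H}=e^{-\beta\Omega}$. The value $J=\infty$ means that $H$ is projected on the states where all $h_p$ vanish.

The product of the $s_b$ around a plaquette is $-1$. Inspecting the cases with zero, one or more fermions, we find that either $h_p=0$ or $h_p\ge1/2$, and that
\begin{equation}\label{rule}
h_p=0\iff
\begin{cases}
\text{$p$ has exactly one broken bond and at most one fermion,}\\
\text{and this fermion, if present, is at an end of that bond.}
\end{cases}
\end{equation}
Without fermions this is the dimer rule of the fully frustrated model \cite{Villain}. With fermions, the visible configurations form the close-packed mixture of dimers and $2\times2$ squares studied in \cite{RDD}.

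Suppose that $h_p=0$ outside a set $E$ of plaquettes, and let $D$ be the set of corners of $E$. A \emph{chain} is a maximal straight sequence of broken bonds, none of which belongs to a plaquette of $E$. Unless it closes around the torus, a chain of $k$ bonds has two ends and $k-1$ inner sites. The inner sites lie outside $D$, and an end outside $D$ is called \emph{free}. A site belongs to at most one chain. The rule \eqref{rule} has three consequences.
\begin{itemize}
\item A fermion outside $D$ touches the broken bond of each of its four plaquettes, so it sits at an inner site.
\item A hop with an endpoint outside $D$ can preserve $h_p=0$ outside $E$ only if it follows a chain.
\item The only restriction on inner sites is that the two endpoints of a bond of the chain are not both occupied.
\end{itemize}

\subsection{Symmetry of the coupling layout}\label{s:sym}

A gauge transformation $\sigma_r\to\zeta_r\sigma_r$, with $\zeta_r=\pm1$, multiplies $\epsilon_{rr'}$ by $\zeta_r\zeta_{r'}$ and does not act on the fermions. The choice $\zeta_r=(-1)^{x(x-1)/2}$ turns the PUD model into the ZZD model. All their charge correlations therefore coincide, for any $J$, $\mu$ and $T$, and we consider the PUD model only.

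In this model, $\zeta_r=(-1)^x$ compensates a vertical unit translation and $\zeta_r=(-1)^{xy}$ compensates the exchange of the axes. Every isometry of the lattice, combined with a gauge transformation of period two, is thus a symmetry of $H$. In particular, a preferred direction for the charge can only arise spontaneously.

The configurations whose broken bonds form complete straight lines, with one broken bond per plaquette, are the eight \emph{patterns}
\begin{equation}\label{patterns}
g_r=\pm1,\qquad\pm(-1)^x,\qquad\pm(-1)^{xy},\qquad\pm(-1)^{(x+1)y}.
\end{equation}
Their broken bonds fill the odd rows, even rows, odd columns and even columns respectively. They differ from each other on every plaquette. They are permuted transitively by the global spin flip and the quarter turn about the centre of a plaquette.

\subsection{Partition function for an open chain}\label{s:open}

Consider a chain of $k$ bonds with two free ends, and let $Z_k$ be its partition function. Replace each fermion and its two bonds by a letter S, and each remaining bond by a letter O. A state with $\nu$ fermions becomes a word of $m=k-\nu$ letters, and a hop exchanges adjacent letters S and O. This is the known mapping onto free fermions on $m$ sites \cite{AB,CH}, with energies $-2\cos\theta_l$, where $\theta_l=\pi l/(m+1)$. We define
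\begin{equation}\label{P}
z(\theta)=e^{\beta(\mu-P+2\cos\theta)},\quad
F(\theta,u)=\ln[1+e^uz(\theta)],\quad
\bar F(u)=\int_0^\pi\frac{d\theta}\pi F(\theta,u),
\end{equation}
where $P>0$ is the unique solution of $\beta P=\bar F(0)$. The normalized weights $w_k=Z_ke^{-\beta Pk}$ then satisfy, for $\re u<0$,
\begin{equation}\label{gen}
\sum_{k\ge1}w_ke^{ku}=\sum_{m\ge1}W_m(u),\qquad
W_m(u)=e^{m(u-\beta P)}\prod_{l=1}^m[1+e^uz(\theta_l)].
\end{equation}
The value $P_0$ of $P$ at $T=0$ obeys $P_0\le P\le P_0+T\ln2$. For $-2<\mu<4$ it is given in terms of a Fermi momentum $q\in(0,\pi)$ by
\begin{equation}\label{P0}
P_0=\frac2\pi(\sin q-q\cos q),\qquad\mu=P_0-2\cos q.
\end{equation}

From now on $\mu$ lies in a fixed compact interval $I\subset(-2,4)$, and $\beta$ is large unless stated otherwise. The positive constants $c$ and $C$ depend only on $I$. The constants $C_\beta$ may also depend on $\beta$, and are bounded on compact ranges of $\beta$. None of them depends on $J$ or $L$, and their values may change from line to line.

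We first show that the ends of a chain have a positive cost. Write $G(\cos\theta)=TF(\theta,0)$, so that $G$ is convex and $P$ is the average of $G(\cos\theta)$. Then
\[
W_m(0)=e^{-\beta\Delta_m},\qquad\Delta_m=mP-\sum_{l=1}^mG(\cos\theta_l).
\]
At $T=0$ we have $G(v)=2(v-\cos q)_+$, and we use Berezin's convexity argument \cite{Berezin}. Let $\hat\phi_l$ be the Fourier transform of the $l$th normalized eigenvector, extended by zero to $\mathbb Z$. Then $\cos\theta_l$ is the mean of $\cos\theta$ for the probability density $|\hat\phi_l|^2/2\pi$ on the circle, and $\sum_l|\hat\phi_l|^2=m$. Jensen's inequality gives $\Delta_m>0$. It is strict because $\hat\phi_l$ has finitely many zeros and $G$ has a kink inside $(-1,1)$.

The derivative of $G(\cos\theta)$ has bounded variation, uniformly in $T$. The trapezoidal rule thus gives, also uniformly,
\[
\Delta_m=\Delta_\infty+O(1/m),\qquad\Delta_\infty=\tfrac12[G(1)+G(-1)]-P.
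\]
At $T=0$ we have $\Delta_\infty>0$, since $G$ lies strictly below its chord on $(-1,1)$. By continuity in $T$ and $\mu$ and by compactness, there is $\Delta>0$ such that
\begin{equation}\label{Delta}
\Delta_m\ge\Delta\qquad(1\le m\le\infty)
\end{equation}
for all $\mu\in I$ and all small $T\ge0$.

We next continue \eqref{gen} to the strip $-1\le\re u\le c/\beta$. Since $W_m$ is a polynomial in $e^u$ of degree $2m$ with nonnegative coefficients,
\begin{equation}\label{Wbound}
|W_m(u)|\le W_m(\re u)\le e^{-\beta\Delta+2m(\re u)_+}.
\end{equation}
Around the point where $z=1$ there is an interval $U\subset(0,\pi)$, of length $1/\beta$, on which $|\ln z|\le1$. From $|1+ve^{i\vartheta}|^2=(1+v)^2-2v(1-\cos\vartheta)$ we obtain
\begin{equation}\label{loss}
|1+ve^{i\vartheta}|\le(1+v)\,e^{-(1-\cos\vartheta)/10}\qquad(e^{-2}\le v\le e^2).
\end{equation}
If $1\le|\im u|\le\pi$, we apply \eqref{loss} to the factors with $\theta_l\in U$. This improves \eqref{Wbound} by a factor $Ce^{-c'm/\beta}$, with $c'>0$ fixed. For $c<c'/4$ the series converges and is $O(\beta e^{-\beta\Delta})$.

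If $|\im u|\le\pi/2$, the function $F(\cdot,u)$ is analytic and bounded by $C\beta$ for $|\im\theta|\le1/(4\beta)$, because the argument of $e^uz$ stays within $\pm3\pi/4$. Its Fourier coefficients of order $n$ are therefore at most $C\beta e^{-|n|/4\beta}$. Summing its Fourier series over $2m+2$ equidistant points gives
\begin{equation}\label{Wasym}
W_m=B\,e^{m\Lambda+\eta_m},\qquad|\eta_m|\le C\beta^2e^{-m/4\beta},
\end{equation}
where
\[
\Lambda(u)=u-\beta P+\bar F(u),\qquad
\ln B(u)=\bar F(u)-\tfrac12[F(0,u)+F(\pi,u)].
\]
For real $\theta$ we have $\re\partial_uF\ge0$ and $|\partial_uF|\le1$ in this region. As $\Lambda(0)=0$ and $B(0)=e^{-\beta\Delta_\infty}$, it follows that
\[
|u|\le|\Lambda|\le2|u|<4,\qquad\re\Lambda\le2(\re u)_+,\qquad|B|\le Ce^{-\beta\Delta}.
\]
We use $|e^a-e^{a'}|\le|a-a'|\max(|e^a|,|e^{a'}|)$ with \eqref{Wbound} and \eqref{Wasym}. The series $\sum_m(W_m-Be^{m\Lambda})$ is then analytic and $O(\beta^3e^{-\beta\Delta})$. The remaining term $Be^\Lambda/(1-e^\Lambda)$ is $O(e^{-\beta\Delta}/|u|)$, and its only singularity is a simple pole at $u=0$.

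Moving the Cauchy integral for $w_k$ to the line $\re u=c/\beta$, we obtain
\begin{equation}\label{wk}
0<w_\infty\le\varepsilon^2,\qquad|w_k-w_\infty|\le\varepsilon^2e^{-ck/\beta},\qquad\varepsilon=e^{-\beta\Delta/4},
\end{equation}
where $w_\infty=B(0)/\Lambda'(0)$.

\subsection{Energy bound at arbitrary temperature}\label{s:energy}

In this subsection $T\ge0$ is arbitrary and $J\ge128$. Let $Q_b$ project on the states where $h_p>0$ for at least one of the six plaquettes touching $b$, and put $K^0_b=(1-Q_b)K_b(1-Q_b)$. The Schwarz inequality gives $K_b-K_b^0\le\lambda Q_b+1/\lambda$ for any $\lambda>0$. Since $\sum_bQ_b\le24\sum_ph_p$, the choice $\lambda=J/48$ yields
\[
H\ge\frac J2\sum_ph_p-\sum_bK^0_b-\mu\sum_rn_r-\frac{96N}J.
\]
The right-hand side conserves the spins, the set $E=\{p:h_p>0\}$ and the occupations on $D$. In each sector it splits into independent chains, and $\mu|D|\le32\sum_ph_p$.

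By \eqref{Delta} at $T=0$, an open chain has energy at least $-P_0k+\Delta$. An occupied end only restricts its Hilbert space, so the bound still applies. A closed chain has energy at least $-P_0L-C$, as we see by cutting one bond. The total length of the chains is at most $N/2$. If $\mathcal N$ is the number of open chains, we therefore have
\[
H\ge-\frac{P_0N}2+\Delta\mathcal N+\frac J4\sum_ph_p-\frac{96N}J-CL.
\]
Conversely, a pattern whose lines are cut once and filled up to the momentum $q$ has energy $-P_0N/2+o(N)$. The entropy is at most $N\ln4$. Up to terms that vanish as $L\to\infty$, we obtain
\begin{equation}\label{energy}
0\le-\frac\Omega N-\frac{P_0}2\le\frac{96}J+T\ln4,\qquad
\Delta\frac{\langle\mathcal N\rangle}N+\frac J4\langle h_p\rangle\le\frac{96}J+T\ln4.
\end{equation}
The function $-\Omega$ is convex in $\mu$. As $T\to0$ and $J\to\infty$, in any order, the density thus converges locally uniformly in $\mu$:
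\begin{equation}\label{density}
n_e\to\frac12\frac{\partial P_0}{\partial\mu}=\frac q{2(\pi+q)}.
\end{equation}
This limit increases from $0$ to $1/4$ as $\mu$ goes from $-2$ to $4$.

The bound \eqref{energy} shows that the chains are long, but it does not give long-range order. For this we need the expansion that follows.

\section{Coupling between chains and defects}\label{s:coupling}

We expand $e^{-\beta H}$ in powers of the hopping. A term consists of a spin configuration and a periodic \emph{history}, made of the initial occupations and, for each bond, a list of hop times in $[0,\beta]$ with their directions. The times are integrated with the Lebesgue measure, and the lists on one bond have total mass $e^{2\beta}$. At each site, arrivals and departures must alternate consistently with the initial occupation. The weight is
\[
\pm\exp\Big(\beta\mu\sum_rn_r(0)-J\sum_p\int_0^\beta h_p\,d\tau\Big).
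\]
The sign is obtained by regrouping the time-ordered fermion operators site by site. To express it locally, we attach to each hop $e$ a Grassmann variable $\bar a_e$ at its arrival site and a variable $a_e$ at its departure site. The time-ordered product $\Psi_r$ of the variables at $r$ is even. The sign equals $\int\prod_r\Psi_r$, with the normalization $\int\bar a_ea_e=1$.

We call $p$ \emph{excited} if $\int_0^\beta h_p\,d\tau>0$, and take for $E$ the set of excited plaquettes. Let us fix the spins, the set $E$, and the initial occupations and hops of the sites of $D$. By the consequences of \eqref{rule}, the remaining integral factorizes over the chains.

For a chain with $k\ge2$, let $\alpha$ and $\alpha'$ be its boundary data. Each consists of the occupation of an end site as a function of time and the hops on the end bond. A free end has $\alpha=\emptyset$. Integrating over the inner history, and over the Grassmann variables of the hops between inner sites, gives
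\[
e^{\beta Pk}\,w_k(\alpha,\alpha')\,\Psi(\alpha)\Psi(\alpha').
\]
Here $\Psi(\alpha)$ is the time-ordered product of the variables on the inner side of the end bond, and $w_k(\emptyset,\emptyset)=w_k$.

By periodicity, the net number $j$ of fermions crossing a bond is the same all along a chain. Suppose that $j=0$, so that $\Psi(\alpha)$ and $\Psi(\alpha')$ are even. We can attach to each end a long auxiliary open chain that supplies and absorbs the fermions at the prescribed times. Its history can be chosen periodic and dependent only on the data at that end. Fermions on an open chain cannot be permuted, so the total sign is $+1$. Hence, for $j=0$, all inner histories have the same sign, which is a function of $\alpha$ times a function of $\alpha'$.

\subsection{Transfer operator along a chain}\label{s:transfer}

We first ignore the signs. Let $\omega_i$ denote the hops on the $i$th bond together with the initial occupation $n_i$ of its left endpoint. Three consecutive $\omega_i$ determine the trajectories of the two sites between them. Let $\chi$ be the indicator that these trajectories are consistent and respect the exclusion. The operator
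\[
(\TT f)(\omega_1,\omega_2)=\int d\omega_3\,\chi(\omega_1,\omega_2,\omega_3)\,e^{\beta(\mu n_3-P)}f(\omega_2,\omega_3)
\]
is bounded on $L^2$ and conserves $j$. Its square has a bounded kernel on a space of finite measure, and is therefore Hilbert--Schmidt.

Let $\TT_j$ be its restriction to the current $j$. For $k\ge4$, the unsigned weight of a ring with $k$ bonds and current $j$ is $Y_{k,j}=\Tr\TT_j^k$. By Lidskii's theorem, the trace of a trace-class operator is the sum of its eigenvalues with algebraic multiplicity \cite{Simon}. The poles of $\sum_kY_{k,j}e^{ku}$ are thus exactly the points where $e^{-u}$ is an eigenvalue of $\TT_j$, and each residue is minus the multiplicity.

To compute $Y_{k,j}$, lift the $\nu\ge1$ fermions to the line, with $x_{i+1}\ge x_i+2$ and $x_{i+\nu}=x_i+k$. The current is $j$ when $x_i(\beta)=x_{i+j}(0)$. The positions $y_i=x_i-i$ describe particles with simple exclusion on a ring of $m=k-\nu$ sites, and satisfy $y_i(\beta)=y_{i+j}(0)+j$. The labelled histories with $x_0(0)=0$ are in bijection with those with $y_0(0)=0$. By translation invariance, the two unlabelled weights are $k/\nu$ and $m/\nu$ times this common weight.

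The weight of the $y$ histories is a free fermion trace with a translation by $j$ sites inserted. Integration over a flux $\varphi$ through the ring selects the shift of the labels by $j$, whose sign is $(-1)^{j(\nu-1)}$. With now $\theta_l=(2\pi l+\varphi)/m$, and including $\nu=0$, we find up to finitely many terms
\begin{equation}\label{ring}
\sum_k\frac{Y_{k,j}}ke^{ku}=\sum_m\frac{e^{m(u-\beta P)}}m\int_0^{2\pi}\frac{d\varphi}{2\pi}\,e^{ij(\varphi+\pi)}
\prod_{l=1}^m\Big[1+e^{u+ij(\theta_l+\pi)}z(\theta_l)\Big].
\end{equation}

For $j=0$ the two estimates of subsection \ref{s:open} apply, with $B$ replaced by 1. Up to $\re u=c/\beta$, the series converges for $1\le|\im u|\le\pi$, and it equals $-\ln(1-e^\Lambda)$ plus an analytic function for $|\im u|\le\pi/2$. Its derivative therefore has a single pole, at $u=0$, with residue $-1$.

For $j\ne0$, the mean of $1-\cos j(\theta+\pi)$ over $U$ is at least
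\[
1-\frac{|\sin(j/2\beta)|}{|j|/2\beta}\ge\frac c{\beta^2}.
\]
By \eqref{loss}, the exponential growth rate in $m$ of the terms of \eqref{ring} is at most $2u-c/\beta^3$ for $0\le u\le1$, with $c$ independent of $j$. The series has nonnegative coefficients, so it converges for $\re u<c/2\beta^3$.

Consequently $\TT$ has a simple eigenvalue 1, located in the sector $j=0$. The rest of its spectrum lies in the disc of radius $e^{-2/\xi}$, where
\[
\xi=C\beta^3 .
\]
Let $\Pi$ be the rank-one projector of this eigenvalue. Integrating the resolvent over the circle of radius $e^{-1/\xi}$ gives $\|\TT^k-\Pi\|\le C_\beta e^{-k/\xi}$.

The constant is uniform on compact sets of $(\beta,\mu)$. To see this, rescale time to $[0,1]$, give each hop the mass $\beta'$ for a fixed $\beta'$ above the range of $\beta$, and put a factor $\beta/\beta'$ per hop in the kernel. The operator $\TT$ is then norm continuous in $(\beta,\mu)$.

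The unsigned weight of a long open chain is a matrix element of $\TT^{k-k_0}$, with $k_0$ fixed, between functions bounded by $C_\beta$ that depend on $\alpha$ and on $\alpha'$ respectively. The sign factorizes for $j=0$, and for $j\neq0$ the unsigned weight is already exponentially small. We conclude that, for $k\ge2$,
\begin{equation}\label{split}
w_k(\alpha,\alpha')=\psi(\alpha)\psi(\alpha')+R_k(\alpha,\alpha'),\qquad
|\psi|\le C_\beta,\quad|R_k|\le C_\beta e^{-k/\xi},
\end{equation}
where $\psi$ vanishes unless the current is zero. Reflection symmetry allows the same function at both ends, normalized by $\psi(\emptyset)=\sqrt{w_\infty}$. For two free ends, \eqref{split} holds for all $k\ge1$, with the much better constants of \eqref{wk}. Taking traces in the same way, a closed chain has the normalized weight $1+R_L$, with $|R_L|\le C_\beta e^{-L/\xi}$.

The constant $C_\beta$ in \eqref{split} may be very large. It will always be accompanied by an excited plaquette or by a closed chain. What matters is that $\xi$ grows only as a power of $\beta$.

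\subsection{Contour weights}\label{s:contour}

Each bond of a chain belongs to two plaquettes, and no plaquette contains two such bonds. Dividing $Z$ by $e^{\beta PN/2}$ therefore normalizes all the chains. It leaves a factor $e^{-\beta P/2}\le1$ on each plaquette without a chain bond, and these plaquettes are in $E$ or adjacent to it.

We insert \eqref{split} for every chain and expand the product, as in \cite{IVZ}. A chain that receives the term $R$ is called a \emph{link}. A chain made of a single bond with an end in $D$ has no inner site, and we always count it as a link, of weight at most one. The other chains contribute only a factor at each end. We \emph{mark} the sites of $D$, the free ends, and all the sites of the links.

We divide the torus into $M\times M$ blocks of $\ell\times\ell$ sites, with
\[
\ell=4\lceil\beta^4\rceil,\qquad L=M\ell .
\]
Two blocks \emph{touch} if they coincide or share a side or a corner, and connectivity refers to this relation. A block is \emph{bad} if it touches a block containing a mark, and \emph{good} otherwise.

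Along a lattice line, $s_b$ can change only at a free end or at a site of $D$. In the $3\ell\times3\ell$ square around a good block, $s_b$ is thus constant along every line, and each plaquette has one broken bond. The spins in this square form one of the patterns \eqref{patterns}, which we call the \emph{label} of the block. Touching good blocks have the same label.

A \emph{contour} $\gamma$ is a connected component of the bad blocks, together with the labels of the good blocks touching it. We write $|\gamma|$ for its number of blocks. Its weight $\rho(\gamma)$ is the sum of the factors above over all spins, excited plaquettes, links and histories that produce it. All constraints on these data are local, or lie along a link. The factors $\psi(\alpha)\Psi(\alpha)$ are even, and the two variables of any remaining hop belong to the same contour. The Grassmann integral therefore factorizes over the contours, and
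\begin{equation}\label{contours}
\mathcal Z:=Ze^{-\beta PN/2}=\sum_{\{\gamma\}}\prod_\gamma\rho(\gamma).
\end{equation}
The sum runs over the families of non-touching contours with matching labels, and the empty family is counted eight times. The weights are real but may be negative. They are invariant under block translations, the spin flip, and the quarter turn about a block corner, which is the centre of a plaquette.

To bound $\rho(\gamma)$, we describe its content by three types of \emph{objects}:
\begin{itemize}
\item the free ends that do not belong to links;
\item the links;
\item the excited plaquettes, each with the signs $s_b$ of the twelve bonds touching it.
\end{itemize}
The objects specify where $s_b$ changes along each line. Together with the product rule, they determine the signs on a plaquette from those on an adjacent one. Given the objects, there are thus at most 16 spin configurations per block.

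Let $\delta(J)$ be the supremum, over the spins, of the integral of $\exp(-J\int h_p\,d\tau)$ over the histories of the corners of $p$ in which $p$ is excited. By dominated convergence, $\delta(J)\to0$ as $J\to\infty$, uniformly on compact ranges of $\beta$. Any set $E$ contains $|E|/16$ plaquettes that touch disjoint sets of bonds. The integral over the histories on $D$ is therefore at most $(C_\beta\delta^{1/16})^{|E|}$.

At most four chains end on a given plaquette. For each of them we charge a factor $C_\beta/\varepsilon$ to that plaquette, which absorbs the constants of \eqref{split}. We then choose $J_0$ so that the total factor per excited plaquette is below $\varepsilon$ for $J\ge J_0$. This choice can be made uniformly on any compact range of $\beta$. With \eqref{wk}, and for large $L$, every object now carries a factor at most $\varepsilon e^{-k/2\xi}$. Here $k$ is the length of a link, and $k=0$ for the other objects.

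An object makes at most $16+3k/\ell$ blocks bad, so that $|\gamma|\le\sum(16+3k/\ell)$. Take $\kappa=c\beta$, with $c$ small enough that
\[
e^{16(\kappa+4)}\le\varepsilon^{-1/2},\qquad3(\kappa+4)/\ell\le1/4\xi .
\]
After extracting $e^{-(\kappa+4)|\gamma|}$, each object retains a factor at most $\varepsilon^{1/2}e^{-k/4\xi}$. The sum of these factors over the objects starting in one block is at most $C\ell^2\xi\varepsilon^{1/2}$, which is less than 1 for large $\beta$. The sum over sets of objects and over spins is then at most $(16e)^{|\gamma|}$. We arrive at the Peierls bound
\begin{equation}\label{peierls}
|\rho(\gamma)|\le e^{-\kappa|\gamma|},\qquad\kappa=c\beta .
\end{equation}

\section{Solution with stripes}\label{s:stripes}

We now apply the Pirogov--Sinai method \cite{Zahradnik,BI,FV}. It takes a simple form here because the eight patterns are related by symmetry.

\subsection{Free energy of the phases}

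A contour is \emph{small} if its diameter is less than $M/4$, and \emph{large} otherwise. A small contour has an exterior and a number of holes, and its \emph{hull} is its union with the holes. In each of these regions, the blocks touching the contour form a connected set \cite[chapter 7]{FV}, so they have a common label.

For a set $V$ of blocks, let $Z_g(V)$ be the sum \eqref{contours} restricted to small contours whose hulls do not touch the complement of $V$, with outer label $g$. Summing over the outermost contours and iterating, we rewrite it as a gas of non-touching contours, all with exterior label $g$ and with activities
\begin{equation}\label{K}
K_g(\gamma)=\rho(\gamma)\prod_{\text{holes }V'}\frac{Z_{g(V')}(V')}{Z_g(V')}.
\end{equation}

There are at most $C^n$ contours of size $n$ through a given block. The Koteck\'y--Preiss theorem \cite{KP} then gives the following. Suppose that $|K_g(\gamma)|\le e^{-\kappa|\gamma|/2}$, with $\kappa$ above an absolute constant. For any set of allowed contours, the partition function is nonzero, and its logarithm is the sum of the weights $\Phi(\mathcal C)$ of the connected clusters of allowed contours. These weights do not depend on the allowed set. If $\|\mathcal C\|$ denotes the total size of a cluster, the sum of $|\Phi(\mathcal C)|e^{\kappa\|\mathcal C\|/3}$ over the clusters through a given block is at most 1.

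In particular, the clusters of size at least $n$ that touch or surround a given block contribute at most $e^{-\kappa n/4}$. Sharing each weight equally among the blocks of its cluster, we obtain a constant $f$, with $|f|\le e^{-\kappa/4}$, such that
\begin{equation}\label{surface}
\big|\ln Z_g(V)-f|V|\big|\le e^{-\kappa/4}|\partial V|.
\end{equation}
Here $\partial V$ is the set of blocks outside $V$ that touch it.

The required bound on $K_g$ follows by induction on the volume of the hull. Assume it for all hulls of volume at most $v$, and keep only these contours in the gas. This does not change $Z_g(V)$ for $|V|\le v$, so \eqref{surface} holds for such $V$ with a constant $f_v$. By symmetry, $f_v$ does not depend on $g$.

For a contour whose hull has volume $v+1$, the bulk terms therefore cancel in \eqref{K}. The boundaries of its holes have total size at most $8|\gamma|$. Hence $|K_g(\gamma)|\le e^{-(\kappa-1)|\gamma|}$, which closes the induction. Equation \eqref{surface} thus holds for every $V$, with the same $f$ for all eight labels. This constant converges as $M\to\infty$.

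\subsection{Correlation functions}

Let $A$ be a function of the spins and occupations in a finite set $X$ of blocks. We declare the blocks of $X$ bad. If $A$ depends on the occupations, we also put into $E$ every plaquette with a corner in $X$, whether it is excited or not. This is allowed, because the factorization in section \ref{s:coupling} only required the plaquettes outside $E$ to be unexcited.

Let $\Gamma$ be the family of the contours that are large, or that contain or surround a block of $X$. Let $\rho_A(\Gamma)$ be their weight with $A$ inserted. The proof of \eqref{peierls} gives
\[
|\rho_A(\Gamma)|\le C_Ae^{-\kappa|\Gamma|},
\]
where $C_A$ depends on $\beta$, $|X|$ and $\max|A|$. If $A$ depends only on the spins and $|A|\le1$, we can take $C_A=e^{(\kappa+4)|X|}$. The other contours cannot surround a member of $\Gamma$. Summing over them gives
\begin{equation}\label{obs}
e^{-fM^2}\mathcal Z\langle A\rangle=\sum_\Gamma\rho_A(\Gamma)\,e^{-fM^2}\prod_VZ_{g(V)}(V),
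\end{equation}
where $V$ runs over the components of the complement of $\Gamma$.

By \eqref{surface}, the factor multiplying $\rho_A(\Gamma)$ is at most $e^{|\Gamma|}$. The terms with $|\Gamma|\ge n$ therefore sum to $O(e^{-\kappa n/3})$, uniformly in $M$. In particular, large contours disappear as $M\to\infty$, and the case $A=1$, $X=\emptyset$ gives
\begin{equation}\label{eight}
\mathcal Z=8e^{fM^2}[1+o(1)].
\end{equation}
For a fixed family of small contours, the factor multiplying $\rho_A(\Gamma)$ is the exponential of a convergent cluster sum, and has a limit. Let $\langle A\rangle_g$ be the limit of the part of \eqref{obs} with outer label $g$. Then $\langle A\rangle\to\frac18\sum_g\langle A\rangle_g$. From now on, $\langle\cdot\rangle$ denotes this limiting probability measure.

Next take observables $A_1,\dots,A_n$, translated by block vectors to mutual distances of at least $d$ blocks. The terms with $|\Gamma|\ge d/4$ are exponentially small in $d$. In the other terms, $\Gamma$ splits into $n$ distant groups with the same outer label, and $\rho_A$ factorizes. The exterior partition function also factorizes, up to clusters of size at least $cd$. Thus
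\begin{equation}\label{cluster}
\langle A_1\cdots A_n\rangle=\frac18\sum_g\langle A_1\rangle_g\cdots\langle A_n\rangle_g+O(e^{-cd}).
\end{equation}

Since the contour weights have signs, we must still check that the $\langle\cdot\rangle_g$ are probability measures. Let $\chi_g$ be the indicator that the spins of one block form the pattern $g$. In \eqref{obs}, either $\Gamma$ is this single block, which then carries the outer label, or $|\Gamma|\ge9$. Hence
\begin{equation}\label{chi}
\langle\chi_g\rangle_{g'}=\delta_{gg'}+O(e^{-\kappa/4}).
\end{equation}
This matrix is invertible, so there are linear combinations $B_g$ of the $\chi_{g'}$ with $\langle B_g\rangle_{g'}=\delta_{gg'}$. By the ergodic theorem, the average of $B_g$ over block translations converges to a bounded random variable $\bar B_g$.

By \eqref{cluster}, the joint moments of the $\bar B_g$ are those of the indicators of eight disjoint events of probability $1/8$, so they are such indicators. The same equation gives $\langle A\rangle_g=8\langle A\bar B_g\rangle$. Therefore $\langle\cdot\rangle_g$ is the measure $\langle\cdot\rangle$ conditioned on an event, and it does not depend on the choice of $X$. Applying \eqref{cluster} to $A_1$, $A_2$ and a distant translate of $B_g$ shows that its connected correlations decay exponentially.

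The eight measures are thus the ergodic components of $\langle\cdot\rangle$ under block translations. The symmetries of subsection \ref{s:sym} preserve $\langle\cdot\rangle$ and normalize the block translations, so they permute these components. By \eqref{chi}, they permute them in the same way as the patterns.

\subsection{Charge distribution}\label{s:result}

A unit translation along the broken lines of $g$ maps $g$ to $\pm g$, and so does a translation by two units across them. The spin flip does not affect the fermions. Hence $\langle n_r\rangle_g$ takes one value $n_1$ on the broken lines and one value $n_2$ on the other lines.

Suppose that a site off the broken lines is occupied. On a plaquette $p$ containing it, either the spins differ from $g$, or $h_p\ge1/2$ by \eqref{rule}. Equations \eqref{chi} and \eqref{energy} then give
\[
n_2\le Ce^{-\kappa/4}+16\langle h_p\rangle\le Ce^{-\kappa/4}+C/J,
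\]
and we enlarge $J_0$ so that the last term is smaller than the first.

Finally, the series \eqref{obs} converges uniformly in $\mu\in I$ and its terms are continuous. The density $n_e$ is therefore continuous in $\mu$. By \eqref{density}, it covers any prescribed compact subinterval of $(0,1/4)$ if $I$ is large enough. Restoring $t$, we have proved the following.

\medskip
\noindent\textbf{Main result.} \emph{For any compact interval $I\subset(-2t,4t)$ there are $T_0>0$ and $c>0$ with the following property. For every $T_1\in(0,T_0)$ there is a finite $J_0$ such that, for}
\[
\mu\in I,\qquad T_1\le T\le T_0,\qquad J_0\le J\le\infty,
\]
\emph{the joint distribution of the spins and occupations in the Gibbs state of \eqref{H} converges, as $L\to\infty$ through multiples of $\ell$, to the average of eight measures $\langle\cdot\rangle_g$ labelled by the patterns \eqref{patterns}. Moreover:}
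\begin{enumerate}
\item[(i)] \emph{Connected correlations decay exponentially in $\langle\cdot\rangle_g$, and the spins on any plaquette agree with $g$ with probability at least $1-e^{-ct/T}$.}
\item[(ii)] \emph{The density in $\langle\cdot\rangle_g$ is a constant $n_1$ on the broken lines of $g$ and a constant $n_2\le e^{-ct/T}$ elsewhere, with $n_1+n_2=2n_e$.}
\item[(iii)] \emph{The grand potential satisfies $|\lim\Omega/N+P/2|\le Te^{-ct/T}$, with $P$ defined by \eqref{P}.}
\item[(iv)] \emph{The interval $I$ can be chosen so that $n_e$ takes every value in a given compact subinterval of $(0,1/4)$.}
\end{enumerate}
\emph{The same holds for the ZZD model, with the patterns multiplied by $(-1)^{x(x-1)/2}$.}
\medskip

The two-valued density assumed in \cite{FL} is thus the exact form of the density in each phase. Its contrast $(n_1-n_2)/(n_1+n_2)$ is exponentially close to one. In the symmetric state, (i) and (ii) give at large distance
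\begin{equation}\label{bragg}
\langle n_0n_r\rangle=n_e^2+\frac{(n_1-n_2)^2}8\big[(-1)^x+(-1)^y\big]+o(1).
\end{equation}
There are Bragg peaks at $(\pi,0)$ and $(0,\pi)$ but none at $(\pi,\pi)$, which distinguishes the stripes from a square crystal.

In the PUD model, two phases have the fermions on the antiferromagnetic rows and two have them on the ferromagnetic rows. The remaining four have vertical stripes, which cross the rows of equal couplings and lie outside the trial solution of \cite{FL}. All eight phases have long-range magnetic order, although the undoped magnet is paramagnetic at every positive temperature \cite{Andre}.

\section{Effective mass and specific heat}\label{s:mass}

In \cite{FL} the effective mass is $m^*=1-\partial\Sigma/\partial\mu$, where $\Sigma$ is the mean-field self-energy. Their expression for $\partial n_e/\partial\mu$ identifies $m^*$ with the ratio of this derivative to its value for free fermions at the same density and temperature. This ratio is meaningful without any approximation. We evaluate it on the limiting equation of state \eqref{density}, which holds as $T/t\to0$ and $t/J\to0$ in any order.

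From \eqref{P0} and \eqref{density} we obtain
\[
q=\frac{2\pi n_e}{1-2n_e},\qquad
\frac{d\mu}{dq}=\frac{2t\sin q}{1-2n_e},\qquad
\frac{dn_e}{d\mu}=\frac{(1-2n_e)^3}{4\pi t\sin q}.
\]
The limiting system is thus compressible at every density below $1/4$. Let $\mathcal D(n_e)$ be the density of states of the free square lattice at the Fermi level. It is at least $1/(4\pi t)$, and tends to this value as $n_e\to0$. Then
\begin{equation}\label{mass}
m^*=\frac{(1-2n_e)^3}{4\pi t\,\mathcal D(n_e)\sin q},\qquad
m^*\simeq\frac1{2\pi n_e}\quad(n_e\to0).
\end{equation}
A light mass survives at intermediate densities, with $m^*\le8/27$ at $n_e=1/6$ for example. At low density the mass diverges, because the fermions occupy the bottom of a one-dimensional band. It diverges again as $n_e\to1/4$, where the lines become close packed.

The entropy shows the same behaviour. The Sommerfeld expansion of $\beta P=\bar F(0)$ gives
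\[
P=P_0+\frac{\pi(1-2n_e)}{12t\sin q}\,T^2+o(T^2).
\]
We combine this with (iii) and the convexity of $-\Omega$ in $T$. Taking $J\to\infty$ and then $T\to0$, the entropy $S$ satisfies
\begin{equation}\label{entropy}
\frac S{NT}\to\frac{\pi(1-2n_e)}{12t\sin q}.
\end{equation}
This is the coefficient of the linear specific heat of the stripes. It grows as $1/(24tn_e)$ at low density, and no residual entropy of the frustrated magnet remains.

\section{Conclusion}\label{s:conc}

Stripe order has been established for itinerant fermions on the fully frustrated Ising lattice, for all densities $0<n_e<1/4$ at strong coupling. The spins confine the fermions to lines of broken bonds. The kinetic energy penalizes the ends of these lines, and so selects eight configurations out of the macroscopically degenerate ground state. This confirms the existence of the stripes proposed in \cite{FL}. Their direction is chosen spontaneously, however, and the PUD and ZZD models have identical charge correlations. In the same regime, the effective mass \eqref{mass} increases at low density.

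The threshold $J_0$ is not explicit, and it depends on the lowest temperature considered. We have therefore not proved long-range order in the limit $T\to0$ at fixed finite $J$, where the coupling between lines may produce further order. In that limit we have only the bound \eqref{energy}, which shows that the density of chain ends is $O(t/J)$. The densities $n_e\ge1/4$ and the intermediate couplings $J\simeq t$ also remain open.

\end{document}
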